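# The Exact Power of Demand Queries in Budgeted Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

Badanidiyuru, Dobzinski and Oren showed that polynomially many demand queries approximate monotone submodular maximization within 9/8 under a cardinality constraint, and within 9/8+ε under a knapsack constraint. They asked for the best possible ratio. We show that it is exactly 9/8 for both problems: we remove the ε for knapsack, and we prove that any better constant needs exponentially many queries, even for cardinality.

We also give optimal algorithms for any fixed number of knapsack constraints. For two constraints the optimal ratio is 4/3, improving on e/(e−1). Our lower bounds come from a general theorem that turns gaps of the configuration LP into demand-query hardness. This theorem also settles the matroid problem and the non-monotone cardinality problem.

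## 1. Previous work and new results

Let f be a nonnegative submodular function on a set N of n items, with f(∅)=0. Write f(S|Z)=f(S∪Z)−f(Z). A *value query* returns f(S). A *demand query* with prices p returns a set maximizing f(S)−p(S). A knapsack constraint has the form c(S)≤B with c≥0, and a cardinality constraint has the form |S|≤k. From now on ratios are written as numbers below 1, so 9/8 becomes 8/9.

### Previous work

To our knowledge, the best previous algorithms are the following.

- Badanidiyuru, Dobzinski and Oren [1] obtain 8/9 for monotone f under a cardinality constraint. Under one knapsack constraint they obtain 8/9−ε by solving $n^{O(1/\varepsilon^2)}$ linear programs. For non-monotone f under a cardinality constraint they obtain 1/2.
- For monotone f, the best ratios are 1−1/e−ε under a fixed number d≥2 of knapsack constraints [6], and 1−1/e under a matroid constraint [3]. Both algorithms use only value queries.

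The optimal ratio with demand queries was left open in [1] for each of these problems.

On the hardness side, [1] gives integrality gaps and rules out an FPTAS for knapsack. Babaioff, Dobzinski and Kupfer [2] rule out exact optimization for cardinality. These results leave open even a PTAS. For matroids, the welfare lower bound of Dobzinski and Vondrák [4] rules out ratios above 1−1/(2e).

### New results

**Theorem 1.** There is a deterministic polynomial-time demand-query algorithm with ratio 8/9 for monotone submodular maximization under a knapsack constraint.

**Theorem 2.** Fix ε>0. Each of the following ratios requires $2^{\Omega(n)}$ demand and value queries, even for randomized algorithms:

- (a) 8/9+ε, for monotone f under the constraint |S|≤n/2;
- (b) 1/2+ε, for non-monotone f under a cardinality constraint;
- (c) 1−1/e+ε, for monotone f under a partition matroid constraint.

All three bounds are tight, by [1] and [3].

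**Theorem 3.** For every d there is a constant $\rho_d$, defined in (8), with the following property. For monotone submodular maximization under d knapsack constraints and every fixed ε>0, the ratio $\rho_d-\varepsilon$ is achievable in randomized polynomial time with demand queries, while $\rho_d+\varepsilon$ requires $2^{\Omega(n)}$ queries. Moreover, $\rho_1=8/9$, $\rho_2=3/4$, and

$$1-\frac1e<1-\Big(1-\frac1{d+1}\Big)^{d+1}\le\rho_d\le1-\Big(1-\frac1d\Big)^d .$$

Thus demand queries beat 1−1/e for every fixed number of budgets. We do not have a closed form for $\rho_d$ when d≥3. The two bounds above differ by O(1/d²).

### Conventions

Data are rational, and "polynomial" means polynomial in n and the bit length. Our algorithms use nonnegative prices and allow arbitrary tie-breaking.

The lower bounds allow arbitrary real prices and unlimited computation. As in [1], they assume that ties are broken by an arbitrary order on sets that does not depend on f. The hard functions have O(log n)-bit values.

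## 2. One knapsack constraint

We combine the LP and the two rounding candidates of [1] with partial enumeration by marginal value, as in Sviridenko [7]. The guessed items pay for the whole rounding loss. We describe the setup for d constraints $c_i(S)\le B_i$, since Section 5 uses it too.

**Guessing.** Fix an integer ℓ. Every feasible set of at most ℓ items is a candidate output, so assume that an optimal set $S^*$ has more than ℓ items. For each feasible Z with |Z|=ℓ, put

$$\delta=\frac{f(Z)}\ell,\qquad M=\{e\notin Z:f(e|Z)\le\delta\},\qquad h=f(\cdot|Z),\qquad\beta_i=B_i-c_i(Z).$$

The algorithm processes every such Z and returns the best set found.

Order $S^*$ greedily by marginal value, and call its first ℓ items the *correct guess*. For this Z, every $e\in S^*\setminus Z$ has f(e|Z) at most each of the first ℓ greedy increments. Hence $S^*\setminus Z\subseteq M$.

**The LP.** Let

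$$W=\max\Big\{\sum_{S\subseteq M}\mu_Sh(S):\ \mu\ge0,\ \sum_S\mu_S=1,\ \sum_S\mu_Sc_i(S)\le\beta_i\text{ for all }i\Big\}.\tag{1}$$

A demand query for h separates the dual, so the ellipsoid method solves (1) in polynomial time [1, Propositions 3.1 and 5.3]. We take a basic optimal solution, which uses at most d+1 sets.

Since f is monotone, a demand query for h is simulated by pricing Z at zero and the items outside Z∪M above f(N). For the correct guess, W≥OPT−f(Z).

**Lemma 4.** For d=1, we can find in polynomial time a set S⊆M with c(S)≤β and $h(S)\ge\frac89W-\delta$.

*Proof.* We first record a fact. Suppose h′ is normalized, monotone and submodular, with singleton values at most δ. If c(Y)>0 and z∈[0,1], then we can find Y′⊆Y with

$$c(Y')\le z\,c(Y),\qquad h'(Y')\ge z\,h'(Y)-\delta.\tag{2}$$

To see this, order Y greedily by marginal value per unit cost, with zero-cost items first. The piecewise linear curve of prefix value against prefix cost is concave, so its height at z·c(Y) is at least z·h′(Y). The longest prefix within this cost falls short of the curve by at most δ.

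Let the LP solution put weights λ and 1−λ on sets X and Y, with c(X)≤c(Y). Then c(X)≤β. If c(Y)≤β or h(X)≥h(Y), one of the two sets is feasible and has value at least W.

Otherwise, rescale so that c(Y)=h(Y)=1, and write a=c(X) and v=h(X). Then

$$v<1,\qquad \lambda>0,\qquad \lambda a+1-\lambda\le\beta<1.$$

Applying (2) to h with z=β gives a feasible set of value at least β−δ. Applying (2) to h(·|X) with z=β−a, and adding X, gives a feasible set of value at least v+(β−a)(1−v)−δ. Define u∈(0,1] by

$$1-u=\max\{\beta,\ v+(\beta-a)(1-v)\}.$$

It remains to show that $W\le\frac98(1-u)$.

We have u≤1−β≤λ(1−a). Hence β−a≥(1−λ)(1−a)≥(1−λ)u/λ, and so

$$u\le(1-v)\big(1-(\beta-a)\big)\le(1-v)\frac{(1+u)\lambda-u}{\lambda}\le\lambda(1-v)\frac{(1+u)^2}{4u}.$$

The last step is $((1+u)\lambda-2u)^2\ge0$. Therefore

$$W=1-\lambda(1-v)\le1-\frac{4u^2}{(1+u)^2}=(1-u)\frac{1+3u}{(1+u)^2}\le\frac98(1-u),$$

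because $9(1+u)^2-8(1+3u)=(1-3u)^2$. ∎

**Proof of Theorem 1.** Take ℓ=9. For the correct guess, Lemma 4 gives a feasible set Z∪S of value at least

$$f(Z)+\tfrac89\big(\mathrm{OPT}-f(Z)\big)-\tfrac19f(Z)=\tfrac89\,\mathrm{OPT}.\qquad∎$$

## 3. From LP gaps to demand-query hardness

Let $g:2^{[q]}\to\mathbb Q_{\ge0}$ be submodular with g(∅)=0. Its multilinear extension G(s) is the expected value of g on a set that contains each i independently with probability $s_i$. All second partial derivatives of G are nonpositive. If g is monotone, all first partial derivatives are nonnegative.

Let T be a random subset of [q] with rational probabilities and marginals $x_i=\Pr[i\in T]\in(0,1)$. Let N consist of disjoint blocks $N_1,\dots,N_q$ of size t, where every $tx_i$ is an integer. Thus n=qt. For S⊆N, put $s_i(S)=|S\cap N_i|/t$. Let O be uniformly random among the sets with s(O)=x.

**Theorem 5.** For every ε>0 there is α>0 such that the following holds for all large t. There are nonnegative, normalized, submodular functions $f_O$ on N, monotone if g is, such that:

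1. $f_O(O)\ge\mathbb E\,g(T)-\varepsilon$ for every O.
2. Fix $P\subseteq[0,1]^q$. If a randomized algorithm makes at most $e^{\alpha n}$ demand and value queries to $f_O$ and outputs S with s(S)∈P, then $\mathbb E f_O(S)\le\sup_PG+\varepsilon$.

The idea is that a set correlated with O will have the value of a *lottery* over sets that are defined without reference to O. At any fixed prices, it costs about as much as the cheapest version of that lottery, or more. A lottery can help under a hard budget, but it is never more profitable than its best outcome. After a small penalty, the demand oracle therefore never returns such a set.

To make the construction exactly submodular, we adapt the slow cutoff and concave correction from Vondrák's symmetry-gap theorem for value queries [8].

### 3.1 Construction

Fix a small rational γ∈(0,1). With $w=\frac1q\sum_is_i$, let

$$\hat G(s)=G(s)+\gamma\,w(3-w)/2 .$$

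On $[0,1]^q$ we have $G+\gamma w\le\hat G\le G+\gamma$, and all second partials of Ĝ are at most −γ/q². If g is monotone, all first partials of Ĝ are at least γ/(2q).

For $a,b\in[0,1]^q$, define

$$s_i=x_ia_i+(1-x_i)b_i,\qquad u=a-b,\qquad r=\|u\|_2^2,\qquad s_i^T=\begin{cases}a_i&i\in T,\\ b_i&i\notin T,\end{cases}$$

and let

$$H_0(a,b)=\hat G(s),\qquad H(a,b)=\mathbb E_T\,\hat G(s^T).$$

Let χ be the nondecreasing C² function that equals 0 for z≤0, equals $10z^3-15z^4+6z^5$ on [0,1], and equals 1 for z≥1. For a large integer L, put η=1/L, $r_0=2^{-L}$, and

$$\theta(r)=(1-\gamma)\,\eta\sum_{j=1}^L\chi(2^jr-1).$$

Then 0≤θ≤1−γ. Also, θ(r)=0 exactly when r≤r₀, and θ(r)=1−γ when r≥1. Define

$$\Phi=(1-\theta(r))\,H_0+\theta(r)\,(H-\eta r).\tag{3}$$

For S⊆N, let $a_i$ be the fraction of $N_i\cap O$ that lies in S, and let $b_i$ be the fraction of $N_i\setminus O$ that lies in S. The vector s above is then s(S). Set

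$$f_O(S)=\Phi(a,b),\qquad f_0(S)=\hat G(s(S)).$$

The function f₀ does not depend on O. Since Φ is a fixed rational piecewise polynomial, all values have O(log n) bits.

**Lemma 6.** If L is large enough in terms of g, T and γ, then $f_O$ is normalized, nonnegative and submodular. It is monotone if g is.

*Proof.* Implied constants in this proof do not depend on L. The symbols ∂ and ∂′ denote derivatives in any of the 2q coordinates of (a,b), possibly the same one.

Write $\Phi=H_0+\theta\Delta$, where $\Delta=H-H_0-\eta r$. The difference $s_i^T-s_i=(\mathbf 1_{i\in T}-x_i)u_i$ has mean zero. Hence, as a polynomial in (s,u), Δ has only monomials of degree at least two in u. It follows that Δ=O(r) and $\partial\Delta=O(\sqrt r)$.

The j-th summand of θ varies only on $[2^{-j},2^{1-j}]$. Thus θ′(r)=O(η/r) and θ″(r)=O(η/r²). Since $\partial r=O(\sqrt r)$ and ∂∂′r=O(1), we get $\partial\theta=O(\eta/\sqrt r)$ and ∂∂′θ=O(η/r). Using r≤q, the product rule gives

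$$\partial\Phi=(1-\theta)\,\partial H_0+\theta\,\partial H+O(\eta),\qquad\partial\partial'\Phi=(1-\theta)\,\partial\partial'H_0+\theta\,\partial\partial'H+O(\eta).$$

Let $\xi=\min_i\min(x_i,1-x_i)$. By the chain rule, ∂∂′H≤0 and $\partial\partial'H_0\le-\gamma\xi^2/q^2$. Since 1−θ≥γ, we have ∂∂′Φ≤0 for small η. The marginal value of an item is the integral of one partial derivative of Φ over an interval of fixed length. It is therefore nonincreasing as S grows, so $f_O$ is submodular.

If g is monotone, then ∂H≥0 and ∂H₀≥γξ/(2q). So ∂Φ≥0 for small η.

Finally, Φ(0,0)=0 and Φ≥γ²w−ηr. Since $r\le\sum_i(a_i+b_i)\le qw/\xi$, we have Φ≥0 for small η. ∎

At S=O we have a=**1**, b=**0** and r=q≥1. Hence $f_O(O)\ge(1-\gamma)\mathbb E\,g(T)-\eta q$. Choosing γ≤ε/2 small enough, and then L large enough, proves part 1 of Theorem 5. From now on γ and L are fixed and t grows.

### 3.2 A fixed query does not reveal O

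We use Hoeffding's inequality for sampling without replacement [5] in the following form. Sample a fixed number of t given weights, all in [0,D]. The sample sum deviates from its mean by more than ζ with probability at most $2\exp(-2\zeta^2/(tD^2))$.

Call S *balanced* if its value of r is at most r₀. For balanced S we have $f_O(S)=f_0(S)$. For fixed S, we have $\mathbb E a_i=s_i$ and $u_i=(a_i-s_i)/(1-x_i)$. Therefore

$$\text{every fixed }S\text{ is balanced with probability }1-e^{-\Omega(t)}.\tag{4}$$

This handles value queries. The main step is the corresponding statement for demand queries.

**Lemma 7.** For every fixed $p\in\mathbb R^N$, the demand oracles of $f_O$ and $f_0$ return the same set with probability $1-e^{-\Omega(t)}$. The bound is uniform in p.

*Proof.* Choose a constant Λ, independent of t, that bounds the first partials of Ĝ in absolute value. Take it large enough that all marginal values of f₀ and of every $f_O$ lie strictly between −Λ/t and Λ/t.

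An item priced at least Λ/t is in no profit-maximizing set, and an item priced at most −Λ/t is in all of them. So clipping the prices to [−Λ/t,Λ/t] preserves the family of maximizers of each function. We assume the prices are clipped, and we keep the original tie-breaking order.

Let S₀ be the answer for f₀, and let U=f₀(S₀)−p(S₀). Put ζ=ηr₀/(4q). By (4), Hoeffding's inequality and a union bound, the following two events hold with probability $1-e^{-\Omega(t)}$:

- S₀ is balanced.
- For every i and every $\lambda\in\{p_e:e\in N_i\}$,

$$\Big|\sum_{e\in N_i\cap O}(\lambda-p_e)_+-x_i\sum_{e\in N_i}(\lambda-p_e)_+\Big|\le\zeta.\tag{5}$$

Fix such an O. Inequality (5) then also holds with $N_i\setminus O$ and $1-x_i$ in place of $N_i\cap O$ and $x_i$.

For z∈[0,1], let $Q_i(z)$ consist of the ⌈zt⌉ cheapest items of $N_i$. Let λ be the largest price in $Q_i(z)$, or the smallest price in $N_i$ if z=0. Then

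$$p(Q_i(z))=\lambda\lceil zt\rceil-\sum_{e\in N_i}(\lambda-p_e)_+ .$$

Now take *any* set S, with fractions (a,b), and use the λ that belongs to $z=a_i$. From $p_e\ge\lambda-(\lambda-p_e)_+$ and (5), we obtain

$$p(S\cap N_i\cap O)\ge\lambda x_ia_it-\sum_{e\in N_i\cap O}(\lambda-p_e)_+\ge x_i\big(p(Q_i(a_i))-\Lambda/t\big)-\zeta .$$

In the same way,

$$p\big((S\cap N_i)\setminus O\big)\ge(1-x_i)\big(p(Q_i(b_i))-\Lambda/t\big)-\zeta .$$

Consider the random set $S^T=\bigcup_iQ_i(s_i^T)$. Summing the last two inequalities over i gives

$$p(S)\ge\mathbb E_T\,p(S^T)-q\Lambda/t-2q\zeta .$$

Also $f_0(S^T)\ge\hat G(s^T)-q\Lambda/t$. Hence, for large t,

$$H(a,b)-p(S)\le\mathbb E_T\big[f_0(S^T)-p(S^T)\big]+\frac{2q\Lambda}t+2q\zeta<U+\eta r_0.\tag{6}$$

If S is unbalanced, then r>r₀ and θ>0. By (3) and (6),

$$f_O(S)-p(S)=(1-\theta)\big(f_0(S)-p(S)\big)+\theta\big(H-\eta r-p(S)\big)<U.\tag{7}$$

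Balanced sets, including S₀, have the same profit under both functions. So the maximizers for $f_O$ form a subfamily of the maximizers for f₀, and this subfamily contains S₀. The tie-breaking order again selects S₀. ∎

**Proof of Theorem 5, part 2.** Fix the algorithm's random bits and run it on f₀. The resulting queries and output S do not depend on O. Take α small enough, and apply (4), Lemma 7 and a union bound. With probability 1−o(1), all these queries have the same answers under $f_O$, and S is balanced.

In that event the algorithm also outputs S on $f_O$, and $f_O(S)=f_0(S)\le\sup_PG+\gamma$. Since Φ is bounded independently of t, the remaining event contributes o(1) to the expectation. Averaging over the random bits completes the proof. ∎

Suppose the feasible sets are those with s(S)∈P, and that x∈P. Then O is feasible. So Theorem 5 shows that **every constant ratio above $\sup_PG\,/\,\mathbb E\,g(T)$ requires $2^{\Omega(n)}$ queries.**

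## 4. Proof of Theorem 2

In each case we specify g by its multilinear extension G. Submodularity, and monotonicity where claimed, can be read from the signs of the partial derivatives. The first two instances are versions of the integrality-gap examples in [1].

**(a)** Let q=4, $a=s_1$, $b=(s_2+s_3+s_4)/3$, and G=a+2b−ab. Let T be {1} or {2,3,4}, each with probability 1/2. Then $\mathbb E\,g(T)=3/2$.

The constraint |S|≤n/2 corresponds to P={a+3b≤2}, which contains x. On P,

$$G=a+(2-a)b\le a+\frac{(2-a)^2}3=\frac43-\frac{a(1-a)}3\le\frac43 .$$

The resulting ratio is (4/3)/(3/2)=8/9.

**(b)** Let K≥2 be an integer and q=K²+1. Let $a=s_1$, let b be the average of the other coordinates, and put G=a(1−b)+Kb(1−a). Let T be {1} with probability 1−1/K, and its complement otherwise. Then $\mathbb E\,g(T)=2-1/K$ and $\sum_ix_i\le K+1$.

Impose |S|≤(K+1)t. Every feasible point has Kb≤1+1/K, so G≤a+(1−a)Kb≤1+1/K. The resulting ratio is at most (K+1)/(2K−1), which tends to 1/2.

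**(c)** Let q≥2 and $G=1-\prod_i(1-s_i)$. Let T be a uniformly random singleton, so $\mathbb E\,g(T)=1$. Impose the partition matroid $|S\cap N_i|\le t/q$ for all i. Then x is feasible and $\sup_PG=1-(1-1/q)^q$, which tends to 1−1/e. ∎

## 5. Several knapsack constraints

For $v\in\mathbb R_{\ge0}^{d+1}$ and $y\in[0,1]^{d+1}$, let

$$\Gamma_v(y)=\mathbb E\max_{j\in J}v_j .$$

Here J contains each j∈{0,…,d} independently with probability $y_j$, and the empty maximum is 0. Define

$$\rho_d=\inf_{v,\mu,C}\ \frac{\max\{\Gamma_v(y):y\in[0,1]^{d+1},\ Cy\le C\mu\}}{v\cdot\mu}.\tag{8}$$

The infimum ranges over rational v≥0, rational probability vectors μ with v·μ>0, and nonnegative rational d×(d+1) matrices C. We now prove the parts of Theorem 3 in turn.

### 5.1 Bounds on $\rho_d$

For m nonnegative numbers $\mu_j$ with sum σ≤1, the AM–GM inequality and concavity in σ give

$$1-\prod_j(1-\mu_j)\ge1-(1-\sigma/m)^m\ge\big(1-(1-1/m)^m\big)\sigma.\tag{9}$$

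We also have

$$\Gamma_v(\mu)=\int_0^\infty\Big(1-\prod_{j:v_j>z}(1-\mu_j)\Big)\,dz.\tag{10}$$

Apply (9) with m=d+1 to each integrand, padding with zeros. This shows that y=μ achieves the lower bound in Theorem 3.

For the upper bound, take $v_0=\mu_0=0$, and $v_j=1$, $\mu_j=1/d$ for j≥1. Use the d constraints $y_j\le1/d$.

### 5.2 Hardness

We may assume $\rho_d+\varepsilon\le1$. Choose (v,μ,C) whose ratio in (8) is less than $\rho_d+\varepsilon$. No $\mu_j$ equals 1, since otherwise y=μ would give ratio 1. Delete the coordinates with $\mu_j=0$. This cannot increase the ratio.

Apply Theorem 5 with $g(J)=\max_{j\in J}v_j$, with T={j} with probability $\mu_j$, and with P={y : Cy≤Cμ}. The function g is monotone and submodular, $G=\Gamma_v$, and $\mathbb E\,g(T)=v\cdot\mu$. The condition s(S)∈P consists of d knapsack constraints. This proves the hardness claim.

### 5.3 The algorithm

Our treatment of large items follows the approach of [6]. Let ε<1/2, τ=ε⁴/d³ and ℓ=⌈d/(τε)⌉. Guess Z as in Section 2. Then delete from M every item with $c_i(e)>\tau\beta_i$ for some i.

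For the correct guess, this deletes at most d/τ items of $S^*\setminus Z$, each of marginal value at most f(Z)/ℓ. Hence the LP (1) on the remaining items has value

$$W\ge(1-\varepsilon)\mathrm{OPT}-f(Z).$$

Let the LP solution use sets $T_0,\dots,T_d$ with weights μ, padding with empty sets if needed. Put $v_j=h(T_j)$ and $C_{ij}=c_i(T_j)$, indexed so that $v_0\le\dots\le v_d$. Each item of M is feasible together with Z, so $v_j\le n\cdot\mathrm{OPT}$.

Search a grid in $[0,1]^{d+1}$ of mesh at most ε/((d+1)n). Rounding down preserves Cy≤Cμ, so by (8) we find y with

$$Cy\le C\mu\le\beta,\qquad\Gamma_v(y)\ge\rho_dW-\varepsilon\,\mathrm{OPT}.$$

Put y′=(1−ε)y. Independently for each j, let $R_j$ contain each item of $T_j$ independently with probability $y'_j$. Let $R=\bigcup_jR_j$. The candidate output is Z∪R if this set is feasible, and Z otherwise.

**Expected value.** For any fixed set X, submodularity and monotonicity give

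$$\mathbb E\,h(X\cup R_j)\ge h(X)+y'_j\,h(T_j|X)\ge(1-y'_j)h(X)+y'_jv_j .$$

The first inequality follows by adding the items of $T_j$ one at a time. Because the $v_j$ are sorted, $\Gamma_v(y')$ is computed by this same recursion with equality. Induction on j gives

$$\mathbb E\,h(R)\ge\Gamma_v(y')\ge(1-\varepsilon)\Gamma_v(y).$$

For the last inequality, note that the best index of J survives independent thinning with probability 1−ε.

**Loss from infeasibility.** Let $X_i=c_i(R)/\beta_i$. If $\beta_i=0$, then all items of M have $c_i(e)=0$, and we set $X_i=0$. Each $X_i$ is a sum of independent variables in [0,τ], with mean at most 1−ε and variance at most τ. By Chebyshev's inequality, Z∪R is infeasible with probability at most dτ/ε²=ε²/d².

Split R greedily into pieces that fit the budgets β. Every piece except the last uses more than half of some positive budget. So there are at most $1+2\sum_iX_i$ pieces, and subadditivity gives $h(R)\le(1+2\sum_iX_i)\,\mathrm{OPT}$.

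Since $\mathbb EX_i^2\le2$, the L² norm of h(R) is at most 4d·OPT. By Cauchy–Schwarz, infeasible outcomes contribute at most 4ε·OPT to $\mathbb E\,h(R)$.

For the correct guess, the expected value of the candidate is therefore at least

$$f(Z)+(1-\varepsilon)(\rho_dW-\varepsilon\,\mathrm{OPT})-4\varepsilon\,\mathrm{OPT}\ge(\rho_d-7\varepsilon)\,\mathrm{OPT}.$$

Rescaling ε proves the algorithmic claim. Thus $\rho_d$ is the exact threshold. Comparing with Theorems 1 and 2(a) gives ρ₁=8/9.

### 5.4 Two constraints: ρ₂=3/4

Section 5.1 gives ρ₂≤3/4. For the converse, fix (v,μ,C) with $v_0\le v_1\le v_2$, and put V=v·μ. If v₁=0, then $\Gamma_v(\mu)=V$ and we are done. So we may scale to v₁=1.

The matrix C has a nonzero kernel vector. Let I be the intersection of $[0,1]^3$ with the line through μ in that direction. Every y∈I satisfies Cy=Cμ. Suppose, for a contradiction, that $\Gamma_v<\frac34V$ throughout I.

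**Information from the point μ.** Let z=μ₂. By AM–GM,

$$\prod_j(1-\mu_j)\le\frac{(1-z)(1+z)^2}4=\frac{1+Q}4,\qquad\text{where }Q=z-z^2-z^3 .$$

Split (10) into the ranges [0,v₀], [v₀,1] and [1,v₂]. Use this bound on the first range and (9) with m=2 on the second. This gives

$$0>4\Gamma_v(\mu)-3V\ge-v_0Q+(v_2-1)z .$$

Hence 0≤(v₂−1)z<Q≤min{z,5/27}. It follows that v₂<2 and V≤1+(v₂−1)z<32/27. We can therefore write

$$\tfrac34V=1-\omega^2,\qquad\tfrac13<\omega<1 .$$

**Choosing an endpoint.** Put κ=3/(1+2ω)>1 and $\varphi_j=1+\kappa(v_j-1)$. Then φ·μ=1+κ(V−1)=2−2ω. So some endpoint y of I satisfies

$$\varphi\cdot y\ge2-2\omega,\qquad\Gamma_v(y)<1-\omega^2.\tag{11}$$

This endpoint has a coordinate in {0,1}, and y₁,y₂<1 because $\Gamma_v(y)<1$. If φ₀≤0, replace y₀ by 0, which preserves (11). Two cases remain.

*Case 1: some coordinate of y is zero.* Let i<j be the other two indices. Then $v_i\le1$, so $\varphi_i\le v_i$. Also $v_j=1+\sigma$ for some σ∈[0,1]. By (11),

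$$(v_j-v_iy_i)(1-y_j)=v_j-\Gamma_v(y)>\sigma+\omega^2 .$$

By AM–GM,

$$\begin{aligned}\varphi\cdot y&\le v_j+\varphi_j-\big[(v_j-v_iy_i)+\varphi_j(1-y_j)\big]\\&<2+(1+\kappa)\sigma-2\sqrt{(1+\kappa\sigma)(\sigma+\omega^2)} .\end{aligned}$$

The last expression is convex in σ, since the geometric mean is concave. At σ=0 it equals 2−2ω. At σ=1 it is at most 2−2ω, because

$$4(1+\kappa)(1+\omega^2)-(1+\kappa+2\omega)^2=\frac{8\omega(1-\omega)^2}{(1+2\omega)^2}\ge0 .$$

So φ·y<2−2ω, contradicting (11).

*Case 2: y₀=1 and φ₀>0.* Put D=(1−v₀)(1−y₁). Then 0≤κD≤1−φ₀<1, and so

$$\omega^2<1-\Gamma_v(y)=D(1-y_2)-(v_2-1)y_2\le D(1-\varphi_2y_2).$$

In particular, 1−φ₂y₂>0. Multiply by κ, and use κ(1−v₀)=1−φ₀ and φ₁=1. By AM–GM and (11),

$$\kappa\omega^2<\prod_{j=0}^2(1-\varphi_jy_j)\le\Big(\frac{1+2\omega}3\Big)^3 .$$

This says that 9ω<(1+2ω)², or equivalently (4ω−1)(1−ω)<0. That is false for 1/3<ω<1.

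Both cases are impossible, so ρ₂=3/4. This completes the proof of Theorem 3. ∎
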